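# A short proof of the Chiossi–Fino classification of conformally parallel $G_2$ solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiossi and Fino determined the six-dimensional nilpotent Lie algebras whose rank-one solvable extensions carry a conformally parallel $G_2$-structure. They did so by solving a polynomial system in 83 unknowns. We deduce their theorem from one equation in the octonions, using the Cauchy–Schwarz inequality and an extremal choice of basis. The proof also shows that their hypothesis $(DJ)^2=(JD)^2$ can be dropped.

## 1. The theorem

Let $\mathfrak n$ be a six-dimensional real nilpotent Lie algebra with an $SU(3)$-structure $(\omega,\psi^+)$, whose almost complex structure is $J$. Let $D$ be a non-singular self-adjoint derivation of $\mathfrak n$. Form the metric Lie algebra
$$\mathfrak s=\mathfrak n\oplus\mathbb Re_7,\qquad [e_7,x]=Dx,\qquad e_7\perp\mathfrak n,\qquad |e_7|=1 .$$
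Its simply connected group $S$ carries the left-invariant $G_2$-structure $\varphi=\omega\wedge e^7+\psi^+$, with metric $g$.

We call $\varphi$ *conformally parallel* if, for some function $f$, the form $\mathrm e^{3f}\varphi$ is parallel for the metric $\mathrm e^{2f}g$. By the Fernández–Gray theorem, this is the condition $d\varphi=3\theta\wedge\varphi$, $d{*\varphi}=4\theta\wedge{*\varphi}$ used in [3], with $\theta=-df$.

Write $\mathfrak h_3$ for the three-dimensional Heisenberg algebra. As usual, a Lie algebra is specified by $(de^1,\dots,de^6)$, with $ij$ standing for $e^{ij}=e^i\wedge e^j$.

**Theorem.**

**(a)** *If $\varphi$ is conformally parallel, then $[[\mathfrak n,\mathfrak n],\mathfrak n]=0$ and $\mathfrak n\not\cong\mathfrak h_3\oplus\mathfrak h_3$. Equivalently, $\mathfrak n$ is isomorphic to one of*
$$
\begin{array}{ll}
N_0=(0,0,0,0,0,0), & N_4=(0,0,0,0,12,14+23),\\
N_1=(0,0,0,0,0,12), & N_5=(0,0,0,0,13+42,12+34),\\
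N_2=(0,0,0,0,0,12+34),\quad & N_6=(0,0,0,12,13,23).\\
N_3=(0,0,0,0,12,13), &
\end{array}
$$

**(b)** *Each of these seven algebras has an $SU(3)$-structure and a positive definite self-adjoint derivation $D$, with $(DJ)^2=(JD)^2$, for which $\varphi$ is conformally parallel and not parallel.*

**Previous work.** With the additional hypothesis $(DJ)^2=(JD)^2$ in (a), this is the main theorem of Chiossi and Fino [3, §4]. Their "if" direction is the existence statement (b). Several of the resulting special holonomy metrics had been found by Gibbons, Lü, Pope and Stelle [5].

The proof in [3] uses the additional hypothesis to diagonalise $D$ in a unitary basis. It then imposes 56 torsion equations and 175 Jacobi equations on 83 unknowns. The solution, checked with Maple, ends in a division into six cases. The later papers [1, 4, 9] quote the result, and I know of no other proof.

**What is new.** The proof below solves no polynomial system and needs no computer. It works in any orthonormal eigenbasis of $D$, so neither $J$ nor the phase of $\psi^+$ has to be normalised. This is why (a) holds without the additional hypothesis, which is not automatic (§5). The examples in (b) are those of [3], but here one formula produces and verifies them all.

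The argument borrows two familiar devices. The root vectors of §2 come from the theory of Einstein solvmanifolds [7, 10]. The extremal choice in Step 3 is the "first cousin principle" of calibrated geometry [6].

## 2. One equation

### Octonions

Define the cross product by $\langle x\times y,z\rangle=\varphi(x,y,z)$. The product $xy=-\langle x,y\rangle+x\times y$ makes $\mathbb O=\mathbb R\oplus\mathfrak s$ the octonion algebra. We use two standard facts [2, 6], valid for every orthonormal basis $e_1,\dots,e_7$ of $\mathfrak s$.

* **(O1)** The left multiplications $L_i$ by $e_i$ are skew-adjoint, anticommute, and satisfy $L_i^2=-1$.
* **(O2)** A skew-adjoint endomorphism $\Lambda$ of $\mathfrak s$ annihilates $\varphi$ if and only if $\sum_{j<k}\langle\Lambda e_j,e_k\rangle\,e_je_k=0$. In other words, $\mathfrak g_2$ is the kernel of the cross product $\Lambda^2\mathfrak s\to\mathfrak s$.

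For distinct $i,j,k$ put
$$u_{ijk}=-e_i(e_je_k)=-L_iL_jL_k1 .$$
By (O1), this is a unit octonion, alternating in $i,j,k$.

### Roots

Let $e_1,\dots,e_6$ be any orthonormal eigenbasis of $D$, with $De_i=\mu_ie_i$, and put $t_{ijk}=\langle[e_i,e_j],e_k\rangle$. If $t_{ijk}\ne0$, then $\mu_i+\mu_j=\mu_k$. Since $D$ is non-singular, $i,j,k$ are then distinct.

Let $\varepsilon_1,\dots,\varepsilon_6$ be the standard basis of $\mathbb R^6$. Whenever $i<j$ and $t_{ijk}\neq0$, call
$$\alpha=\varepsilon_i+\varepsilon_j-\varepsilon_k$$
a *root*, and write $t_\alpha=t_{ijk}$ and $u_\alpha=u_{ijk}$. With $\mathbf 1=(1,\dots,1)$ and $\mu=(\mu_1,\dots,\mu_6)$, every root satisfies
$$|\alpha|^2=3,\qquad\langle\alpha,\mathbf 1\rangle=1,\qquad\langle\alpha,\mu\rangle=0 .$$

The integer $\langle\alpha,\beta\rangle$ has the same parity as the number of indices shared by the roots $\alpha$ and $\beta$. This has two consequences.

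* **(R1)** *If $\langle\alpha,\beta\rangle=\pm1$, then $\alpha$ and $\beta$ share exactly one index.* Indeed, two distinct roots on the same three indices would have sum $2\varepsilon_i$, which is not orthogonal to $\mu$.
* **(R2)** *If $\langle\alpha,\beta\rangle$ is even, then $u_\alpha\perp u_\beta$.* Indeed, by (O1) the two corresponding operators $P,Q$ of the form $L_iL_jL_k$ are self-adjoint and anticommute. So $PQ$ is skew-adjoint, and $\langle P1,Q1\rangle=\langle 1,PQ1\rangle=0$.

**Lemma.** *The structure $\varphi$ is conformally parallel if and only if there is $\lambda\in\mathbb R$ such that the vector $a=\lambda\mathbf 1-\mu$ satisfies*
$$\sum_\alpha\langle\alpha,v\rangle\,t_\alpha u_\alpha=2\langle a,v\rangle\,e_7\qquad\text{for all }v\in\mathbb R^6. \tag{$*$}$$
*In that case $df=\lambda e^7$, so $\lambda$ does not depend on the eigenbasis.*

*Proof.* If $\mathrm e^{3f}\varphi$ is parallel, then $d\varphi=-3\,df\wedge\varphi$. Wedging with $\varphi$ is injective on 1-forms, so $df$ is unique and left-invariant. Being closed, it vanishes on $[\mathfrak s,\mathfrak s]=\mathfrak n$. Hence $df=\lambda e^7$ for a constant $\lambda$. Conversely, every $\lambda e^7$ is closed, hence exact on $S$.

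So fix $f$ with $df=\lambda e^7$. Let $\nabla$ and $\tilde\nabla$ be the Levi-Civita connections of $g$ and $\mathrm e^{2f}g$. For $y\in\mathfrak s$, the conformal change formula gives $\tilde\nabla_{e_i}(\mathrm e^{-f}y)=\mathrm e^{-f}\Lambda_iy$, where
$$\Lambda_iy=\nabla_{e_i}y+\lambda\langle y,e_7\rangle e_i-\lambda\langle e_i,y\rangle e_7 .$$
Thus $\mathrm e^{3f}\varphi$ is parallel exactly when all the skew-adjoint maps $\Lambda_i$ annihilate $\varphi$.

Since $D$ is self-adjoint, Koszul's formula gives $\Lambda_7=0$ and, for $i,j,k\le6$,
$$\langle\Lambda_ie_j,e_k\rangle=\tfrac12(t_{ijk}-t_{jki}+t_{kij}),\qquad\langle\Lambda_ie_j,e_7\rangle=-a_i\delta_{ij}.$$
Apply (O2) to $\Lambda_i$ and multiply on the left by $-e_i$. The condition becomes
$$\tfrac14\sum_{j,k}(t_{ijk}-t_{jki}+t_{kij})\,u_{ijk}=a_ie_7\qquad(i=1,\dots,6),$$
where only distinct indices occur. Multiply by $v_i$ and sum over $i$. Since $u_{ijk}$ is invariant under cyclic permutations, the left side becomes
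$$\tfrac14\sum_{i,j,k}(v_i+v_j-v_k)\,t_{ijk}u_{ijk}=\tfrac12\sum_\alpha\langle\alpha,v\rangle\, t_\alpha u_\alpha .$$
This gives $(*)$. ∎

## 3. Necessity

Suppose that $\varphi$ is conformally parallel and $\mathfrak n$ is not abelian. Put
$$\tau=\langle a,\mathbf 1\rangle=6\lambda-\operatorname{tr}D,\qquad\kappa=\lambda-\tau .$$
These numbers do not depend on the eigenbasis. Note that $\langle\alpha,a\rangle=\lambda$ for every root $\alpha$.

### Step 1. Any two roots satisfy $\langle\alpha,\beta\rangle\ge0$.

Add the squared norms of $(*)$ for $v=\varepsilon_1,\dots,\varepsilon_6$, and subtract the squared norm for $v=\mathbf 1$:
$$4(|a|^2-\tau^2)=\sum_{\alpha,\beta}\bigl(\langle\alpha,\beta\rangle-1\bigr)\,t_\alpha t_\beta\,\langle u_\alpha,u_\beta\rangle .$$
By (R2), and because $-\alpha$ is never a root, only the terms with $\alpha=\beta$ or $\langle\alpha,\beta\rangle=-1$ can be non-zero.

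By (R1), a pair of the second kind consists of $\varepsilon_i+\varepsilon_j-\varepsilon_p$ and $\varepsilon_p+\varepsilon_k-\varepsilon_l$, with five distinct indices. For such a pair, $\langle u_{ijp},u_{pkl}\rangle=\langle e_ie_j,e_ke_l\rangle$, since $u_{ijp}=u_{pij}$ and $L_p$ is an isometry. Summing over $p$, we see that these pairs contribute
$$-2\sum_{i,j,k,l\ \mathrm{distinct}}\bigl\langle[[e_i,e_j],e_k],e_l\bigr\rangle\,\langle e_ie_j,e_ke_l\rangle .$$
The factor $\langle e_ie_j,e_ke_l\rangle=\langle1,L_jL_iL_kL_l1\rangle$ is alternating, so this sum vanishes by the Jacobi identity. Therefore
$$|a|^2-\tau^2=\tfrac12\sum_\alpha t_\alpha^2>0 .$$

Taking $v=\mu$ in $(*)$ gives $\langle a,\mu\rangle=0$, that is, $|a|^2=\lambda\tau$. The inequality above therefore reads $\kappa\tau>0$. Hence $\kappa\ne0$ and
$$\lambda^2-|a|^2=\lambda\kappa=\kappa^2+\kappa\tau>0 .$$
By Cauchy–Schwarz,
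$$2|\lambda|=|\langle\alpha+\beta,a\rangle|\le|\alpha+\beta|\,|a| .$$
Since $|a|<|\lambda|$, this forces $6+2\langle\alpha,\beta\rangle=|\alpha+\beta|^2>4$. So the integer $\langle\alpha,\beta\rangle$ is non-negative.

### Step 2. A formula for the structure constants.

Fix a root $\alpha$ and take $v=\alpha-\mathbf 1$ in $(*)$. By Step 1, every other root $\beta$ has $\langle\alpha,\beta\rangle\in\{0,1,2\}$. Hence
$$2t_\alpha u_\alpha+\sum_{\langle\alpha,\beta\rangle=2}t_\beta u_\beta-\sum_{\langle\alpha,\beta\rangle=0}t_\beta u_\beta=2\kappa e_7. \tag{1}$$
Take the inner product with $u_\alpha$. By (R2), both sums drop out, and we obtain
$$t_\alpha=\kappa\,\langle u_\alpha,e_7\rangle,\qquad\text{so}\qquad t_\alpha^2\le\kappa^2 . \tag{2}$$
This holds for every root. Taking the inner products of (1) and $(*)$ with $\kappa e_7$ now gives
$$2t_\alpha^2+\sum_{\langle\alpha,\beta\rangle=2}t_\beta^2-\sum_{\langle\alpha,\beta\rangle=0}t_\beta^2=2\kappa^2, \tag{3}$$
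$$\sum_\beta t_\beta^2\,\beta=2\kappa a. \tag{4}$$

### Step 3. The algebra $\mathfrak n$ is 2-step nilpotent.

Let $\mathfrak n_p=\ker(D-p)$, so that $[\mathfrak n_p,\mathfrak n_q]\subseteq\mathfrak n_{p+q}$. We claim that
$$[\mathfrak n_p,\mathfrak n_q]\ne0\quad\Longrightarrow\quad\kappa(\lambda-p)>0>\kappa(\lambda-p-q). \tag{5}$$

Choose unit vectors $e_1\in\mathfrak n_p$, $e_2\in\mathfrak n_q$, $e_3\in\mathfrak n_{p+q}$ that maximise $\langle[e_1,e_2],e_3\rangle$. The maximum is positive. By maximality, this trilinear expression vanishes when any one of the three vectors is replaced by a vector orthogonal to it in the same eigenspace.

The three vectors are orthonormal. Indeed, $p+q\ne p,q$. If $p=q$, then skew-symmetry and maximality force $e_1\perp e_2$. Extend them to an orthonormal eigenbasis, and consider the root $\alpha=\varepsilon_1+\varepsilon_2-\varepsilon_3$.

A root $\beta$ with $\langle\alpha,\beta\rangle=2$ would arise from $\alpha$ by replacing one index $i\le3$ by an index $l>3$. Both roots are orthogonal to $\mu$, so $\mu_l=\mu_i$. Maximality then gives $t_\beta=0$, so there is no such root.

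Since $t_\alpha^2\le\kappa^2$, equation (3) now shows that there is no root with $\langle\alpha,\beta\rangle=0$ either. Thus every root $\beta\ne\alpha$ has $\langle\alpha,\beta\rangle=1$. By (R1), it shares exactly one index with $\alpha$, and has the same sign there.

Consequently the left side of (4) has positive first coordinate and negative third coordinate. This proves (5).

If $[[\mathfrak n_p,\mathfrak n_q],\mathfrak n_r]\ne0$, then (5) applies to both $(p,q)$ and $(p+q,r)$. It makes $\kappa(\lambda-p-q)$ both negative and positive. Hence $[[\mathfrak n,\mathfrak n],\mathfrak n]=0$.

### Step 4. The algebra $\mathfrak n$ is not $\mathfrak h_3\oplus\mathfrak h_3$.

Suppose that $\mathfrak n=\mathfrak h\oplus\mathfrak h'$ is a sum of two Heisenberg ideals, not necessarily orthogonal, with centres $\mathfrak z$ and $\mathfrak z'$. The derivation $D$ preserves the plane $[\mathfrak n,\mathfrak n]=\mathfrak z\oplus\mathfrak z'$. It also preserves $\mathfrak z'$, because $D[\mathfrak h',\mathfrak h']\subseteq[\mathfrak n,\mathfrak h']=\mathfrak z'$. So $[\mathfrak n,\mathfrak n]$ has an orthonormal eigenbasis $e_3,e_6$ with $e_6\in\mathfrak z'$.

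The 2-form $B(x,y)=\langle[x,y],e_3\rangle$ has kernel $K=\mathfrak z\oplus\mathfrak h'$. This kernel is $D$-invariant, since $B(Dx,y)+B(x,Dy)=\mu_3B(x,y)$. Complete the orthonormal eigenbasis with $e_1,e_2\in K^\perp$ and $e_4,e_5\in K$.

As $e_3$ is central, the only root involving the index 3 is $\alpha=\varepsilon_1+\varepsilon_2-\varepsilon_3$. So $(*)$ with $v=\varepsilon_3$ gives $u_\alpha=\pm e_7$. As $[K,K]=\mathfrak z'$, the vector $\beta=\varepsilon_4+\varepsilon_5-\varepsilon_6$ is also a root. But (2) and (R2) give
$$t_\beta=\pm\kappa\,\langle u_\beta,u_\alpha\rangle=0,$$
a contradiction. This proves the first sentence of (a). ∎

## 4. The list and existence

### The list

The second sentence of (a) is the classical list of six-dimensional nilpotent algebras of step at most two. We recall its proof for completeness.

Such an algebra is determined by the space $V$ of closed 1-forms and the subspace $W=d\mathfrak n^*\subseteq\Lambda^2V$. Here $\dim V+\dim W=6$, so $\dim W\le3$. Dimensions 0 and 3 give $N_0$ and $N_6$. Dimension 1 gives $N_1$ or $N_2$, according to the rank of a generator of $W$.

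If $\dim W=2$, consider the quadratic form $\eta\mapsto\eta\wedge\eta\in\Lambda^4V\cong\mathbb R$ on $W$. Its zeros are the decomposable forms.

* If the zeros span $W$, we get $N_3$ or $\mathfrak h_3\oplus\mathfrak h_3$, according to whether two spanning zeros have a common factor.
* If the zeros form one line $\mathbb Re^{12}$, a second generator $\eta$ satisfies $\eta\wedge e^{12}=0\ne\eta\wedge\eta$. So $\eta=e^{14}+e^{23}$ for suitable $e^3,e^4$, and we get $N_4$.
* If the form is definite, then $W$ has a basis with $(\eta_1+i\eta_2)^2=0$. So $\eta_1+i\eta_2=(e^1+ie^4)\wedge(e^2+ie^3)$ in a suitable basis of $V$, and we get $N_5$.

### Proof of (b)

On $\mathbb R^6$ take the standard $SU(3)$-structure
$$\omega=e^{14}-e^{23}+e^{56},\qquad\psi^+=e^{125}+e^{136}+e^{246}-e^{345}.$$
From $\varphi$ we read off
$$e_1e_5=e_6e_4=-e_2=e_3e_7,\qquad e_5e_4=e_6e_1=e_3=e_2e_7 .$$
Since $u_{ijk}=-e_k(e_ie_j)$, it follows that $u_{ijk}=e_7$ for $ijk=153,\,643,\,542,\,612$ and their cyclic permutations.

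Choose a row of the table below, and let $r$ be the number of its triples. For each triple $ijk$ in the row, set
$$[e_i,e_j]=-[e_j,e_i]=\frac2{r+2}\,e_k,$$
and let all other brackets of basis vectors vanish. Define
$$a=\frac1{r+2}\sum_\alpha\alpha,\qquad\mu=\mathbf 1-a,\qquad D=\operatorname{diag}(\mu),$$
where the sum is over the $r$ vectors $\alpha=\varepsilon_i+\varepsilon_j-\varepsilon_k$.

| $\mathfrak n$ | triples $ijk$ | $\mu$ |
|---|---|---|
| $N_0$ | none | $(1,1,1,1,1,1)$ |
| $N_1$ | $153$ | $\frac13(2,3,4,3,2,3)$ |
| $N_2$ | $153,\ 643$ | $\frac14(3,4,6,3,3,3)$ |
| $N_3$ | $643,\ 542$ | $\frac14(4,5,5,2,3,3)$ |
| $N_4$ | $153,\ 643,\ 542$ | $\frac15(4,6,7,3,3,4)$ |
| $N_5$ | $153,\ 643,\ 542,\ 612$ | $\frac13(2,4,4,2,2,2)$ |
| $N_6$ | $153,\ 254,\ 126$ | $\frac15(3,3,6,6,3,6)$ |

In each row every bracket is central, so the Jacobi identity holds. The criteria above identify the algebra. In particular, $W=\langle e^{15}+e^{64},\,e^{54}\rangle$ has one line of zeros, and $W=\langle e^{15}+e^{64},\,e^{54}+e^{61}\rangle$ is definite.

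Any two distinct roots in a row have inner product 1. Therefore
$$\langle\alpha,a\rangle=\frac{3+(r-1)}{r+2}=1 .$$
So $\langle\alpha,\mu\rangle=0$, which says that $D$ is a derivation. It is positive definite by the table. Since $J$ permutes the basis vectors up to sign, $JDJ$ is diagonal and commutes with $D$. Thus $(DJ)^2=(JD)^2$.

Finally, $t_\alpha u_\alpha=\frac2{r+2}e_7$ for every root. By the definition of $a$, equation $(*)$ holds with $\lambda=1$. By the Lemma, $\varphi$ is conformally parallel, and $d\varphi=-3e^7\wedge\varphi\neq0$. This completes the proof of the Theorem. ∎

## 5. Two complements

Neither of the following is used in the proof of the Theorem.

**The hypothesis $(DJ)^2=(JD)^2$ is not automatic.** In the example on $N_3$, keep $\varphi$ fixed. In the definitions of the bracket and of $D$, replace $e_3,e_6$ by
$$e_3'=\cos s\,e_3-\sin s\,e_6,\qquad e_6'=\sin s\,e_3+\cos s\,e_6,\qquad 0<s<\pi/2 .$$
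Since $e_3'e_6'=e_3e_6$, the octonion $u_{643}$ is unchanged, and $(*)$ still holds. On the plane spanned by $e_3,e_6$, both $D$ and $JDJ$ have distinct eigenvalues. The eigenvectors of $D$ there are $e_3',e_6'$, while those of $JDJ$ are $e_3,e_6$. So the two operators do not commute, and part (a) covers structures that [3] excludes.

**The eigenvalues of $D$.** Chiossi and Fino also deduce from their computation that $\mathfrak n$ determines the spectrum of $D$ up to scale. This too holds without their hypothesis: *the spectrum of $D/\lambda$ is always the one in the table.*

For abelian $\mathfrak n$, equation $(*)$ gives $D=\lambda\,\mathrm{Id}$. Otherwise, use the standard formula for the Ricci tensor of a nilpotent metric Lie algebra,
$$\operatorname{Ric}(e_k,e_l)=\tfrac14\sum_{i,j}t_{ijk}t_{ijl}-\tfrac12\sum_{i,j}t_{kij}t_{lij}.$$
It vanishes when $\mu_k\ne\mu_l$. By (4), it equals $-\kappa a_k$ when $k=l$, in every orthonormal eigenbasis. Hence
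$$\operatorname{Ric}=\kappa D-\kappa\lambda\,\mathrm{Id}.$$
Lauret [8] proved that an inner product on a nilpotent Lie algebra with $\operatorname{Ric}\in\mathbb R\,\mathrm{Id}+\operatorname{Der}(\mathfrak n)$ is unique up to automorphisms and scaling. Since $\kappa\neq0$ and $\mathrm{Id}$ is not a derivation, $D$ is unique up to conjugation and a non-zero factor. The relation $\langle a,\mu\rangle=0$ reads $\lambda\operatorname{tr}D=\operatorname{tr}D^2$, and this fixes the spectrum of $D/\lambda$.
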